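\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newcommand{\Geo}{\mathfrak{Geo}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Geometric Knots Seen from Their Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calvo showed that the spaces of embedded hexagons and heptagons have five components each, and listed the knots that can be built with eight edges. We give a shorter proof of this classification by sending part of a polygon's convex hull to infinity. Hexagons and heptagons then reduce to plane paths with three and four edges. Octagons reduce, through a bound on arc index, to five words in the three-strand braid group.
\end{abstract}

\maketitle

\section{Introduction}

Imagine a closed loop made of $n$ telescoping rods, hinged at their ends. We may ask which knots it can form, and when one of its positions can be moved to another. Following Randell \cite{R1}, list the vertices in order, so that the embedded $n$-gons form an open set $\Geo^{(n)}\subset\R^{3n}$. Both questions concern the path-components of this set. For small $n$ the answer is Calvo's classification \cite[Theorem 1]{C3}, whose first part is folklore.

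\begin{Thm}\label{main}\
\begin{enumerate}
\item For $n=3,4,5$, the space $\Geo^{(n)}$ is connected and its polygons are unknotted.
\item $\Geo^{(6)}$ has five components: one for the unknot and two for each of the right- and left-handed trefoils.
\item $\Geo^{(7)}$ has five components: one for the unknot, one for each trefoil, and two for the figure-eight knot.
\item Up to mirror image, the knots in $\Geo^{(8)}$ are the unknot, $3_1$, $4_1$, $5_1$, $5_2$, $6_1$, $6_2$, $6_3$, the square and granny knots, $8_{19}$ and $8_{20}$. Hence $\Geo^{(8)}$ has at least twenty components.
\end{enumerate}
\end{Thm}

The original proof is outlined in \cite{C3} and carried out in \cite{C1,C2}. It divides $\Geo^{(6)}$ into 6 regions and $\Geo^{(7)}$ into 24, studies the possible positions of the last vertex over each region, and glues the results together. For octagons it runs through the projections with seven to ten crossings and their crossing choices. The knot $8_{18}$ survives this search, and its exclusion is left to a later paper (see \cite{C4}).

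The proof below needs neither the regions nor the search, and it excludes $8_{18}$ by comparing two slopes. Several of its tools are Calvo's \cite{C3}: swinging two edges like a jump rope, projecting from a vertex of the convex hull with the end edges prolonged, and testing crossing choices against the plane of two adjacent edges. The invariant that separates components is also a reformulation of his. Huh \cite{H} has described in detail how the edges of a figure-eight heptagon pierce its triangles, and our last inequalities are in the spirit of the weaving obstructions of \cite{PPW}. We assume none of these results.

From the literature on polygons we take only the existence of examples: a figure-eight heptagon \cite{R2}, and octagons for the knots in (iv) (see \cite{CRSS} for the prime ones and \cite{ABGW} for the composite ones). We also use the knot tables \cite{KI} and three standard facts about alternating knots, stated in Section~\ref{oct}. Section~\ref{small} proves (i)--(iii), and Section~\ref{oct} proves (iv).

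\section{Jump Ropes and Geometric Knot Spaces}\label{small}

Identify $(x,y,z)$ with the ray through $(x,y,z,1)$, so that $\R^3$ is an open hemisphere of $S^3$ and planes are great spheres. The hemispheres containing a given polygon form a convex set, and the rotations of $S^3$ permute all hemispheres transitively with connected stabilizers. So we get the same components if we allow polygons in any open hemisphere. At the cost of a mirror image, we may therefore apply any invertible linear map of $\R^4$. In particular, we may send an edge or a face of the convex hull to infinity. Polygons will be in general position, and vertex indices are read modulo $n$.

The \emph{corner} at $v_i$ is the triangle $v_{i-1}v_iv_{i+1}$. A component is \emph{reducible} if one of its polygons has a corner that no edge pierces. Flattening that corner gives an $(n-1)$-gon with a spare vertex on one edge. The spare vertex can take over from the next true vertex, which then becomes spare, and one trip around the polygon shifts the labels by one. Thus every reducible component comes from a component of $\Geo^{(n-1)}$, and components related by the cyclic shift $\tau$ of labels give the same one.

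\step{Finding a rope.}
Call $v_i$ a \emph{rope} if the diagonal $v_{i-1}v_{i+1}$ is an edge of the convex hull. For $n=4,5,6$, every face of the hull has such a side. For $n=7,8$, the only triangle without one is $v_0v_1v_4$, up to relabeling. If $n=7$, no other such triangle contains $v_0v_1$, so these triangles cannot bound a solid.

If $n=8$, they can bound only a tetrahedron, say $v_0v_1v_4v_5$. Place it with $v_0v_1$ level at the top and $v_4v_5$ level at the bottom, and let $u$ be the highest of the other vertices. If $u=v_2$ or $v_7$, the corner at $v_1$ or $v_0$ is unpierced. Otherwise slide $v_0$ and $v_1$ down their other edges, keeping them level, until they are just below $u$. The hull now has three consecutive vertices of the polygon, so it is no longer such a tetrahedron.

Given a rope $v$, send its neighbors to the points $\infty_x$ and $\infty_y$ at infinity in the positive $x$ and $y$ directions, which we call east and north. The corner at $v$ becomes a horizontal quadrant. The rest of the polygon is a \emph{chain} $w_0\dots w_{n-4}$, with a ray going east from $w_0$ and a ray going north from $w_{n-4}$. Consider the points where the chain crosses the level of $v$. If the quadrant contains none of them, it is unpierced. If it contains them all, move $v$ far to the southwest and lift it above the chain; again it is unpierced. We have shown the following.

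\begin{Thm}\label{rope}
For $4\le n\le 8$, each irreducible component of $\Geo^{(n)}$ contains a polygon with a rope. For any rope in such a component, the chain crosses its level both inside and outside the quadrant.
\end{Thm}

For $n=4,5$ the chain has at most one edge, so every component is reducible. Since $\Geo^{(3)}$ is connected, (i) follows.

If $n\ge7$ and $w_1$ is the highest vertex, then $\infty_x,\infty_y,w_1$ span a face of the hull. Sending this face to infinity puts the polygon in \emph{standard position}
\[
\langle q,c,p,a,s,r,b\rangle\qquad\text{or}\qquad\langle q,c,p,a,s,m,r,b\rangle .
\]
These are the old vertices $v,\infty_x,w_0,w_1,\dots,\infty_y$, in order, and $a,b,c$ now lie at infinity in the positive $x,y,z$ directions. So the edges $P=pa$ and $S=sa$ point east, $Q=qb$ and $R=rb$ point north, and $pc$ and $qc$ point up. Both $q$ and $p$ are ropes, with levels $x=q_x$ and $y=p_y$.

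\step{Stretching a rope into an axis.}
Let $n=6$ or $7$, and work in an irreducible component. The chain crosses the level of a rope $v$ at most three times. Shrink the quadrant until it barely contains the inside points. Then the outside points are all west of $v$ or all south of $v$, unless there are three points and $y$ decreases along them as $x$ increases.

This exception can be avoided. If it occurs, turn the heptagon over if necessary so that $w_1$ and $w_3$ are above $v$. If $w_3$ is the higher, slide it down its edge to just below $w_1$. Now pass to standard position. If both $q$ and $p$ are exceptional, then $s_x<q_x<r_x$ and $r_y<p_y<s_y$. Of the three points in the level of $q$, the one on $S$ has the largest $y$, hence the smallest $z$, so $s_z<r_z$. The level of $p$ gives $r_z<s_z$ in the same way, a contradiction.

By symmetry, then, we may assume that $v$ can be pushed south indefinitely. Regard north as ``up.'' In the limit the polygon consists of a vertical line, the \emph{axis}, and a path $u_0\dots u_{n-3}$ with one ray going down from $u_0$ and another going up from $u_{n-3}$. Conversely, any deformation of such a model gives a deformation of polygons, by placing two vertices far out on the axis.

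Look at the model from above. Write $E_i=u_{i-1}u_i$, and let $\omega$ be the image of the axis. Since $u_0=\infty_x$, we may treat $E_1$ as a ray. The corners at the two ends of the path must be pierced, so
\begin{equation}\label{ends}
\text{$E_1$ passes over some edge, and the last edge passes under some edge.}
\end{equation}
The point $\omega$ moves freely in its region of the picture. This region is bounded, for otherwise moving $\omega$ next to $u_0$ would leave the corner at $v$ unpierced.

For a hexagon only one picture remains: $E_1$ passes over $E_3$, and $\omega$ lies in the triangle so formed. Over each drawing of this picture the admissible heights form a nonempty convex set, so these models form a connected set up to mirror image. Hence the group of order $24$ generated by relabelings and the mirror is transitive on irreducible components.

We can draw the model with a half-turn symmetry that reverses the axis. So its component is fixed by a reversing relabeling. Next consider the hexagon
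\[
\langle a,\,(0,-1,1),\,b,\,(1,0,-1),\,c,\,(-1,1,0)\rangle .
\]
Seen from $c$, with the two vertical edges replaced by a straight overpass, it is the usual trefoil diagram. Permuting the coordinates cyclically shifts its labels by two. So the irreducible hexagons are trefoils, each stabilizer contains $\tau^2$ and a reversal, and there are at most four irreducible components.

\step{Heptagons.}
Using \eqref{ends}, shorten $E_4$ until $u_4$ lies just beyond an undercrossing. Let $\Delta$ be the corner $u_1u_2u_3$. Only the axis and the ray from $u_4$ can pierce it.

Suppose first that this undercrossing is with $E_2$. Then $E_4$ runs beneath $\Delta$. By \eqref{ends}, $E_1$ crosses both $E_4$ and $E_3$, and it passes over $E_4$ (if it passes over $E_3$, it lies above the plane of $\Delta$). There are three bounded regions. If $\omega$ is not in the one at $u_1$, we can keep it out of the way while we slide $u_1$ along $E_2$ past $E_4$. This frees $E_4$ of all crossings, contrary to \eqref{ends}. So put $\omega$ close to $u_1$, slide $u_2$ along $E_2$ past $E_4$, and shorten $E_4$ again.

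Thus we may assume that $E_4$ ends just after passing under $E_1$. There are four pictures.
\begin{enumerate}
\item There is no other crossing. Then $u_4$ is outside $\Delta$, and $\omega$ can be moved close to it. This leaves $\Delta$ unpierced, which is impossible.
\item $E_4$ also crosses $E_2$. For the same reason, $\omega$ must lie in the triangle bounded by $E_2,E_3,E_4$. Only $E_4$ can now pierce the corner at $u_1$, so it passes over $E_2$. Call this type A.
\item $E_1$ also crosses $E_3$, and $u_4$ is outside the triangle $L$ bounded by $E_1,E_2,E_3$. As $\Delta$ is pierced, $\omega\in L$. Only $E_1$ can now pierce the corner at $u_3$, so it passes under $E_3$. Call this type B.
\item $E_1$ also crosses $E_3$, and $u_4\in L$. The corner at the top of the axis is pierced, so $\omega$ lies in the other bounded region. If $E_1$ passed under $E_3$, then $u_2$ would be a rope whose plane is crossed only by the axis and the ray from $u_4$, both inside $\Delta$. This contradicts Theorem~\ref{rope}, so $E_1$ passes over $E_3$. Call this type C.
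\end{enumerate}
As before, each type is connected up to mirror image. Turning the model upside down and reversing the path exchanges A and B. To relate B and C, take the heptagon in standard position with
\[
p=(1,0,-2),\quad q=(0,-4,2),\quad r=(2,-5,-1),\quad s=(-2,-1,3).
\]
Each of $p,q,r$ can be pushed away indefinitely, giving three models. (A small projective change brings in the vertices at infinity.)
\begin{center}
\begin{tabular}{cccc}
\hline
Push & Top of axis & $u_0,\dots,u_4$ & Type\\
\hline
$p$ down & $c$ & $a,s,r,b,q$ & C, turning left at $u_1$\\
$q$ south & $b$ & $c,p,a,s,r$ & C, turning right at $u_1$\\
$r$ south & $b$ & $s,a,p,c,q$ & B\\
\hline
\end{tabular}
\end{center}
So the group of order $28$ generated by relabelings and the mirror is transitive on irreducible components. By the first two rows, one component is fixed by $\tau^2$ followed by the mirror, an element of order $14$. Hence there are at most two irreducible components. A figure-eight heptagon exists and cannot be reducible, and we obtain the following.

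\begin{Thm}\label{upper}
$\Geo^{(6)}$ has at most four irreducible components, all of trefoils. $\Geo^{(7)}$ has at most two, all of figure-eight knots.
\end{Thm}

\step{Separating the components.}
Let $\Pi$ be the plane of the corner at $v_0$. Follow the path $v_2\dots v_{n-2}$, and write $I$ or $O$ whenever it crosses $\Pi$ inside or outside the corner. The corner and its complement are both discs in the sphere $\Pi$. Therefore
\begin{equation}\label{both}
\text{both letters occur, unless the knot can be built with $n-1$ edges.}
\end{equation}
So the word of a hexagonal trefoil is $IO$ or $OI$.

We claim that the word of a figure-eight heptagon is not $IOI$ or $OIO$. Suppose it is, and let $x_1,x_2,x_3$ be the crossing points. We may assume that none lies in the triangle with vertices $v_6,v_1,-v_0$. Indeed, if one does, then one of the triangles $v_0,v_1,-v_6$ and $v_0,v_6,-v_1$ contains no $x_i$. Moving $v_0$ almost to $-v_6$ or $-v_1$, respectively, empties the first triangle without changing the knot or the word.

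Now project radially from $v_0$ onto a sphere. The plane $\Pi$ becomes the equator, on which $v_1$ and $v_6$ separate $x_2$ from $x_1$ and $x_3$. Replace the edges at $v_0$ by an overpass along the equator, with a single crossing at $x_2$. Each hemisphere contains two arcs made from four consecutive edges $e_1,\dots,e_4$, so it has at most three crossings. If it has three, two of them cancel. Otherwise we would have, say, $e_1$ over $e_3$, $e_4$ over $e_1$, and $e_2$ over $e_4$, which puts $e_4$ on both sides of the plane of $e_2$ and $e_3$.

If the order on the equator is $v_1,x_2,v_6,x_1,x_3$, each hemisphere is left with one crossing, for a total of three. If it is $v_1,x_2,v_6,x_3,x_1$, each has zero or two. Then either the total is at most three, or five crossings are met in the order $1234512345$ and the diagram is a closed 2-braid. None of these diagrams is a figure-eight knot, which proves the claim.

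The possible words thus fall into two classes,
\[
\{IO,\ IIO,\ IOO\}\qquad\text{and}\qquad\{OI,\ OII,\ OOI\}.
\]
Along a generic path of polygons, the word changes by switching one letter, by adding or deleting an end letter, or by adding or deleting a pair of letters. No such move joins the two classes. Reversing the labels about $v_0$ reverses the word, so we have proved the following.

\begin{Thm}\label{reverse}
Reversing a hexagonal trefoil or a figure-eight heptagon about a vertex changes its component.
\end{Thm}

Since the trefoil is chiral, both bounds in Theorem~\ref{upper} are attained. By (i) the reducible hexagons form a single component, which gives (ii). The stabilizer of a trefoil component now has order exactly six, so it does not contain $\tau$. Thus $\tau$ exchanges the two components of each trefoil, and $\Geo^{(7)}$ has exactly three reducible components. This gives (iii).

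\section{Arc Presentations, Braids, and Octagonal Knots}\label{oct}

Write $c(K)$ for the crossing number of a knot $K$. Its \emph{arc index} $\alpha(K)$ is the least number of pages needed to embed it in the standard open book of $S^3$ with one arc on each page \cite{Cr}. We use the following facts.
\begin{enumerate}
\item[(a)] If $K$ is alternating, then $\alpha(K)\ge c(K)+2$ \cite{MB,T2}.
\item[(b)] If $K$ is prime and alternating, and some diagram of $K$ has $N$ crossings apart from those on one overpass or one underpass, then $c(K)\le N+1$ \cite{Ki}.
\item[(c)] A prime diagram of an alternating knot $K$ with $c(K)$ crossings is alternating \cite{Mu,T1}.
\end{enumerate}
Recall that two-bridge knots are prime and alternating.

\step{A bound on arc index.}
Let $\langle v_0,\dots,v_7\rangle$ be an octagon, and let $\Pi$ be the plane of its corner at $v_0$. Suppose that $v_3,v_6$ lie above $\Pi$ and $v_2,v_4$ lie below. Then the octagon consists of $v_7v_0v_1$, two arcs above $\Pi$, and two arcs below. Call the half-circles of $\Pi$ from $v_0$ to $-v_0$ \emph{meridians}. Take as binding a great circle $C\subset\Pi$ that misses $v_0$, and drag the five endpoints of these arcs to $C$ along meridians. Then $v_7v_0v_1$ lies in one page. Any two choices of $C$ are isotopic along the meridians, so we may choose $C$ separately on the two sides of $\Pi$.

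On the upper side take $C=\Pi\cap H$, where $H$ is the plane of the corner at $v_3$. One arc $A$ is part of $v_2v_3v_4$ and already lies in a page $H^+\subset H$. The other is part of $v_4v_5v_6v_7$ and crosses $H^+$ in $j\le2$ points. Drag these points to $C$ along disjoint paths in $H^+-A$. This cuts the second arc into $j+1$ pieces, lying alternately in the two convex wedges between $H^+$ and $\Pi$. Each piece comes from at most three edges and is unknotted. So a piece that is alone in its wedge can be moved into a page.

If $j=2$, the first and last pieces share a wedge. The first lies in the plane $G$ of $v_4,v_5,v_6$. The last is part of $v_6v_7$ and lies to one side of $G$. The line $G\cap H$ passes through $v_4$, so it meets $A$ at most once. Hence the first crossing point can be dragged to $C$ along this line, and the second without meeting it. Working inside $G$ for one piece, and on that side of $G$ for the other, we can straighten them into disjoint geodesics just above $\Pi$.

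View the half of $\Pi$ beneath them as a Euclidean plane, with $C$ at infinity and $\pm v_0$ at the origin. Each piece is now a ray, joined at its initial point to an outward radial ray (its meridian) that lies slightly lower. Of two disjoint rays, the same one is nearer the origin in every direction that meets both. So at most one of the two radial rays passes beneath the other piece. The two pieces can therefore be stacked in separate pages.

The same argument applies below $\Pi$, to the corner at $v_2$ and the path $v_3v_4v_5v_6$. Counting pages gives the following result.

\begin{Thm}\label{arc}
For an octagon of knot type $K$ as above, let $j_+$ be the number of points above $\Pi$ where $v_5v_6v_7$ crosses the plane of the corner at $v_3$. Let $j_-$ be the number of points below $\Pi$ where $v_4v_5v_6$ crosses the plane of the corner at $v_2$. Then
\[
\alpha(K)\le 5+j_++j_- .
\]
In particular, $\alpha(K)\le8$ if $v_5$ lies above $\Pi$.
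\end{Thm}

From now on, $K$ is an octagonal knot with $c(K)\ge7$. All octagons of type $K$ are irreducible, by (iii). We must show that $K$ is $8_{19}$ or $8_{20}$, up to mirror image.

For an octagon in standard position, put $U=sm$ and $V=mr$, and choose the origin so that $q_x=p_y=0$. Seen from above, the two vertical edges may be replaced by any overpass from $q$ to $p$. We prolong $Q$ south and $P$ west along the coordinate axes, and join them far away in the third quadrant. Call the resulting diagram $D$. We keep the names $P,Q$ for the prolonged lines, and call a crossing \emph{real} if it is not on the overpass. At real crossings $P$ and $Q$ have the constant heights $p_z$ and $q_z$.

\step{A rope cannot have three points in its level.}
Suppose that it does. After reversing the chain and turning it over if necessary, $w_0,w_2$ are below the rope and $w_1,w_4$ are above it. The cyclic sequence $v,w_0,\dots,w_4$ has two local maxima of height, so $K$ is a two-bridge knot. By (a), $\alpha(K)\ge9$. By Theorem~\ref{arc}, $w_3$ is below the rope. Slide $w_4$ down its edge if necessary, so that $w_1$ is highest, and pass to standard position. Then $p_x,s_x,m_x<0<r_x$.

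Theorem~\ref{arc} now forces $j_-=j_+=2$. So $U$ and $V$ both cross $P$ west of the origin, while $V$ crosses the plane $H$ of $P$ and $S$ at a point with $x>0$. The crossings of $D$ are $PQ$, $PU$, $PV$, $QS$, $QV$, and possibly $PR$, $RS$, $SV$. To have seven we need $r_y<s_y<0<m_y$.

As $D$ has at most eight crossings, no two can cancel. The bigon at $a$ shows that $r_z$ is between $p_z$ and $s_z$. The bigon at $m$ shows that $P$ passes over one of $U,V$ and under the other. Now $U$, and the part of $V$ with $x\le0$, lie on the side of $H$ opposite to $r$. This must therefore be the upper side. Hence $p_z<r_z<s_z$, and $p$ lies between $U$ and $V$.

Starting from $p$, the edge $P$ passes under one of $U,V$, then crosses $Q$, then passes under $R$. If it passes under $Q$ too, (b) gives $c(K)\le6$. Otherwise $q_z<p_z$, and the edge $qb$ passes under everything it meets. The path $p,a,s,m,r,b$ has at most four self-crossings, and each of its bounded regions borders the unbounded one along $P$ or $V$. So we can reroute the underpass $qb$ to cross this path at most once. At most five crossings are then off the overpass, and (b) again gives $c(K)\le6$, a contradiction.

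\step{Ropes with two points in their level.}
We may assume that $w_0$ and $w_4$ are below the rope. Suppose that at least two vertices are above it, including, after reversal, $w_1$ and $w_2$. Look from $\infty_x$, and draw the overpass by prolonging $w_1w_0$ and $\infty_yv$. The arc above the rope is unknotted by (i), so it can be redrawn without crossings. There are two crossings in the level of the rope. Below it, the line $w_1w_0$ can cross $w_2w_3$, $w_3w_4$ and $w_4\infty_y$, and the first and last of these can cross each other. This gives $c(K)\le6$.

So just one vertex $w_i$ is above the rope. The two points in the level lie on its two edges, and the direction from one to the other does not depend on the level. Hence we can lower the rope to just above the next highest vertex $u$ of the chain. If $u$ is a neighbor of $w_i$ other than $w_0,w_4$, passing it gives the case just excluded.

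Suppose that $u$ is an end of the chain, say $w_4$. If $i=3$, the corner at $w_1$ is unpierced. So $i\le2$, and $K$ is a two-bridge knot with maxima $v$ and $w_i$. The rope cannot pass the level of $w_4$, since it would then have three points. So the ray $w_4\infty_y$ runs beneath $v\infty_x$, and $w_4$ is east of $v$. The plane of the corner at $\infty_y$ is then nearly level and slopes down to the east. It has $w_i$ and $\infty_x$ above it, and the other three of $w_0,\dots,w_3$ below it.

Apply Theorem~\ref{arc} with $v_0=\infty_y$. If $i=1$, take $v_1=v$ and exchange above and below; its last assertion applies. If $i=2$, take $v_1=w_4$. The ray $v_5v_6=w_0\infty_x$ is above our plane only arbitrarily far out, where it misses the plane of the corner at $w_2$, so $j_+\le1$. In both cases $\alpha(K)\le8$, contrary to (a).

The only possibility left is $\{w_i,u\}=\{w_1,w_3\}$. If instead the level has four points, the chain's vertices lie alternately below and above it. Together these cases prove the following.

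\begin{Thm}\label{zigzag}
Let $v$ be a rope of an octagon with $c(K)\ge7$. After turning the octagon over if necessary, $v,w_1,w_3$ are all higher than $w_0,w_2,w_4$.
\end{Thm}

\step{Reduction to five braid words.}
In particular the highest vertex is $w_1$ or $w_3$, so we can put $K$ in standard position. Applied to the ropes $q$ and $p$, Theorem~\ref{zigzag} shows that every standard position of $K$ satisfies
\begin{equation}\label{star}
q_x,m_x>p_x,r_x,s_x\qquad\text{and}\qquad p_y,m_y>q_y,r_y,s_y .
\end{equation}
If $q_x>m_x$, translate $q$ west to just past $m$; only $P$ and $S$ lie in between, and they are parallel to the motion. Treat $p$ likewise. Then $m$ is in the first quadrant, $r$ and $s$ are in the third, and the crossing $PQ$ is real. Let $z=f(x,y)$ be the plane of $U$ and $V$, with partial derivatives $f_x,f_y$.

One observation will be used twice.
\begin{equation}\label{weave}
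\parbox{0.8\textwidth}{If the five crossings $PQ,PU,PV,QU,QV$ are real, they do not alternate along both $P$ and $Q$.}
\end{equation}
For suppose that they do, with $Q$ over $P$, say. Then $P$ passes over $U$ or $V$ at a crossing next to the origin, and under at a crossing beyond that one. Since $f$ is affine, $p_z>f(0,0)$. Likewise $q_z<f(0,0)$, contrary to $q_z>p_z$.

If $r$ is north of the line of $U$, the path $a,s,m,r,b$ has no self-crossing. Then $D$ is a prime diagram with seven crossings. All knots of crossing number seven are alternating, so $D$ alternates by (c). The westmost crossing on $P$ is with $R$, and the southmost on $Q$ is with $S$. By alternation the other five are real, contrary to \eqref{weave}.

So $r$ is south of that line. The self-crossings of the path are then $RU$ alone, $SV$ alone, or all three of $RU,RS,SV$. Exchanging $x$ and $y$ turns the second case into the first. In the third case it lets us assume $s_z>r_z$, and we reduce to the first case as follows.
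\begin{enumerate}
\item Suppose that $S$ passes over $V$, so $f_x<0$. Pull $S$ across $r$ in the diagram, cancelling $RS$ and $SV$. If $Q$ runs through this bigon, we first need a third Reidemeister move. It is available unless $V$ is over $Q$ and $Q$ is over $S$. But both of those crossings would be real, making $V$ higher than $S$ at a point of the bigon, whereas $V$ is lower at both ends.
\item Suppose that $V$ passes over $S$. Then $m_z>s_z>r_z$ and $f_x,f_y>0$. Pull $R$ across $s$, cancelling $RS$ and $RU$, and exchange $x$ and $y$. This can fail only if $P$ runs through the bigon, over $U$ and under $R$. Then $p$ lies in the bigon, and $pc$ pierces the corner at $m$. The path $a,p,c,q,b$ crosses $z=f$ just twice, so by \eqref{both} nothing else pierces this corner. We can then slide $m$ along $U$ to just west of $R$, contradicting \eqref{star}.
\end{enumerate}

The diagram is now a closed 3-braid with eight crossings, whose axis is just northeast of $r$, between $R$ and $V$. Along $P$, from west to east, $R$ precedes $Q$ and $V$, and $U$ precedes $V$. This leaves five orders. In the table, $1$ and $2$ stand for $\sigma_1^{\pm1}$ and $\sigma_2^{\pm1}$. The subscript names the crossing, and the exponent is positive when the second-named edge is on top.
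\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccl}
\hline
& Order on $P$ & Cyclic word\\
\hline
$W_1$ & $RUQV$ & $1_{RU}\,2_{RP}\,1_{UP}\,2_{UQ}\,1_{PQ}\,2_{PV}\,1_{QV}\,2_{QS}$\\
$W_2$ & $RQUV$ & $2_{RP}\,(2_{PQ}\,1_{UQ}\,2_{UP})\,2_{PV}\,(1_{QV}\,2_{QS}\,1_{RU})$\\
$W_3$ & $RUVQ$ & $2_{UQ}\,(2_{QV}\,1_{PV}\,2_{PQ})\,2_{QS}\,(1_{RU}\,2_{RP}\,1_{UP})$\\
$W_4$ & $URQV$ & $2_{QS}\,(2_{UP}\,1_{RP}\,2_{RU})\,2_{UQ}\,(1_{PQ}\,2_{PV}\,1_{QV})$\\
$W_5$ & $URVQ$ & $2_{QS}\,(2_{UP}\,1_{RP}\,2_{RU})\,2_{UQ}\,(2_{QV}\,1_{PV}\,2_{PQ})$\\
\hline
\end{tabular}
\end{center}

Assume now that $K$ is neither $8_{19}$ nor $8_{20}$. Adjacent equal digits have equal signs, since $c(K)\ge7$. A triple $121$ whose signs do not alternate can be rewritten as a triple $212$ whose signs do not alternate, and conversely. Consider the three shapes of word, up to mirror image.
\begin{enumerate}
\item In the shape $2(212)2(212)$, the word is $\sigma_1\sigma_2^{\pm3}\sigma_1^{\pm1}\sigma_2^{\pm3}$. If the two powers of $\sigma_1$ are opposite, it closes to a sum of two trefoils. Otherwise it closes to $8_{19}$, to $8_{20}$, or, when both triples alternate, to $8_5$.
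\item In the shape $12121212$, adjacent signs agree at an even number of the eight places. If two such places are three or four apart, rewriting two opposite triples gives a word excluded in (i). Otherwise there are none, or exactly two at distance one or two. In the latter case one of the identities
\[
\sigma_1\sigma_2\sigma_1\sigma_2^{-1}=\sigma_2\sigma_1,\qquad
\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}=\sigma_2^{-1}\sigma_1
\]
applies, up to symmetry, and leaves six letters. So all signs alternate, and the knot is $8_{18}$.
\item In the shape $2(212)2(121)$, both bracketed triples must alternate, since rewriting one gives a word excluded in (ii) or (i). The word is then $\sigma_2^2\sigma_1^{-1}\sigma_2^2(\sigma_1\sigma_2^{-1}\sigma_1)^{\pm1}$, which closes to $8_{21}$ or $8_{16}$.
\end{enumerate}
Thus $W_1$ and all bracketed triples have alternating signs, and $K$ is $8_5$, $8_{16}$, $8_{18}$ or $8_{21}$. These knots have bridge number three. So the height has three local maxima on the cyclic sequence $c,q,r,m,s,p$, and $U$ and $V$ both descend toward $m$. Hence $f_x$ and $f_y$ are not both positive, and the reduction with $V$ over $S$ did not occur. Note also that $RU$ is positive exactly when $f_y>0$.

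\step{Excluding the last four knots.}
Take $W_4$ or $W_5$. If $RU$ is negative, then $P$ passes under $U$ and then over $R$, so $p_z>r_z$ and $V$ is everywhere lower than $p_z$. Thus $PV$ is negative, and $PQ$ and $QV$ are positive. This puts $V$ over $Q$ over $P$, a contradiction. If $RU$ is positive, then $f_y>0>f_x$ and $Q$ passes over $U$. So $q_z>f$ on $Q$ south of $U$, and $QV$ is negative. In $W_5$ it must have the sign of $UQ$, which is positive. In $W_4$ it forces $f(0,0)<q_z<p_z<f(P\cap V)$, contrary to $f_x<0$.

In $W_3$, the crossings $UQ$ and $QV$ are real and have the same sign, which is therefore opposite to that of $f_y$ and of $RU$. So the diagram alternates.

In $W_2$, suppose that $UP$ is negative. Then $U$ is over $P$, $P$ is over $Q$, and $Q$ is over $U$. As $U$ descends from $Q$ to $P$, the crossing $UQ$ is not real. Then $QV$ and $QS$, which lie farther south, are both negative, though their signs must differ. So $UP$ and $PV$ are positive, and $f_x>0>f_y$. Again the diagram alternates. Moreover, since $f_x>0$, we did not move $S$.

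We are left with an alternating diagram of type $W_1$, $W_2$ or $W_3$. Its crossings $UP$, $UQ$, $PQ$, $PV$ are real, since otherwise there would be two consecutive overcrossings. By \eqref{weave}, $QV$ is not real. Then $S$ passes over $Q$, so $QS$ is real. Hence $V$ crossed $Q$ south of $S$ in the original diagram, and we did move $S$. The word must be $W_1$, with $QV$ and $RU$ negative, and its signs give
\begin{equation}\label{last}
f(U\cap Q)<q_z<p_z<f(V\cap P).
\end{equation}
Write
\[
r=(-\xi,-\eta-h),\qquad s=(-\xi-g,-\eta),\qquad f=f(0,0)-\lambda x-\mu y
\]
in the plane of the diagram. All six constants are positive, and $s_z>r_z$ says that $\lambda g>\mu h$. Since $U$ crosses $R$ south of $P$, its slope is less than $\eta/g$, and it meets $Q$ at $y<\xi\eta/g$. Since $V$ crosses $S$ east of $Q$, its slope is less than $h/\xi$, and it meets $P$ at $x>\xi\eta/h$. Therefore
\[
f(U\cap Q)>f(0,0)-\frac{\mu\xi\eta}{g}>f(0,0)-\frac{\lambda\xi\eta}{h}>f(V\cap P).
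\]
This contradicts \eqref{last} and proves our final result.

\begin{Thm}
Up to mirror image, an octagonal knot with crossing number at least seven is $8_{19}$ or $8_{20}$.
\end{Thm}

The other ten knots in Theorem~\ref{main}(iv) are precisely those with at most six crossings, and all twelve have known octagonal realizations. Four are amphichiral: the unknot, $4_1$, $6_3$ and the square knot. Each of the other eight differs from its mirror image. So $\Geo^{(8)}$ has at least $4+2\cdot8=20$ components, and the proof of Theorem~\ref{main} is complete.

\end{document}
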